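\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d+1}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bigO}{\operatorname{O}}

\begin{document}

\title{THE TANGENT GROUPOID OF A HEISENBERG MANIFOLD VIA THE TRAPEZOID RULE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ponge's theorem that the tangent groupoid $\cG_{H}M$ of a Heisenberg manifold
$(M,H)$ is a differentiable groupoid with boundary. The graph of a $1$-form defining $H$ embeds $M$ locally
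into a Heisenberg group of larger dimension. This yields a homomorphism from the groupoid to that fixed group,
whose central component is the trapezoid rule for the $1$-form. The smoothness of the transition maps and of
the groupoid operations then follows from a single second order Taylor expansion.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Ponge~\cite{Po} on the tangent groupoid of a Heisenberg
manifold. By a Heisenberg manifold we mean a pair $(M,H)$, where $H$ is a subbundle of $TM$ of corank one.
Examples come from contact geometry, CR geometry and foliation theory. In the pseudodifferential calculus adapted
to $H$ (see~\cite{BG}) the role of $TM$ is played by a bundle $GM$ of graded 2-step nilpotent Lie groups. To
carry over to this calculus Connes' proof of the index theorem~\cite[Sect.~II.5]{Co}, one needs a smooth
structure on the groupoid
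\begin{equation}
  \cG_{H}M=GM\sqcup (M\times M\times(0,\infty)).
\end{equation}
Ponge wrote down charts for $\cG_{H}M$ and proved that they make it a $b$-differentiable groupoid, functorially
with respect to diffeomorphisms preserving $H$. We prove this for the same charts and, as in~\cite{Po}, with no
assumption on the Levi form of $H$ (Theorem~\ref{thm:main} and Proposition~\ref{prop:functoriality}).

Several proofs are known. The original one goes through the nilpotent approximation of vector fields. It uses an
approximation theorem for Heisenberg diffeomorphisms to handle the transition maps, and a separate limit
computation to handle the product (see~\cite{CP} for the extension to Carnot manifolds). Independently, van
Erp~\cite{vE} treated contact manifolds by means of Darboux's theorem and the fact that the tangent groupoid of the
Heisenberg group is an action groupoid. Julg and van Erp~\cite{JvE} then dealt with arbitrary distributions, using
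parabolic arrows and adapted exponential maps. Other proofs rely on a general theory: the integration of Lie
algebroids~\cite{vEY}, spectra of Rees algebras~\cite{HH}, or weightings~(\cite{Hu}, \cite{Lo}). The shortest one
known to us is that of Mohsen~\cite{Mo}, who applies the deformation to the normal cone twice. It rests on the
functoriality of this construction and on its compatibility with fiber products. The group law at $t=0$ and the
charts are then identified by separate arguments.

The groups $G_{x}M$ vary with $x$, even up to isomorphism, so in general $(M,H)$ is not locally isomorphic to a
group. Our starting point is that it always \emph{embeds} locally into one. The proof has two steps.

In the first step we write $H=\ker\theta$ in a chart, with $\theta=\ip{a(x)}{dx}$. The graph of $a$ lifts to a map
$F$ into the Heisenberg group $\bH$ of dimension $2\dim M+1$ such that
\begin{equation}
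  F(x)^{-1}.F(y)=\Big(\tfrac12\ip{a(x)+a(y)}{y-x},\ y-x,\ a(y)-a(x)\Big).
\end{equation}
The first component is the trapezoid rule for the integral of $\theta$ from $x$ to $y$. We expand it to second order
along a curve (Lemma~\ref{lem:taylor}). This is the only asymptotic computation in the paper.

In the second step we rescale this expression by the dilations of $\bH$. The result is a homomorphism $\rho$ from
$\cG_{H}M$, restricted to the chart, to the fixed group $\bH$. It is smooth in all of Ponge's charts, and the
coordinates of an arrow $g$ are explicit smooth functions of $\rho(g)$ and of the range of $g$
(Lemma~\ref{lem:rho}). Therefore the charts are compatible, and the product is smooth because that of $\bH$ is.
No limit has to be computed for the product, and the Levi form enters only through Cartan's formula for $d\theta$.
We use none of the theories above, nor even the smoothness of Connes' groupoid. The approximation theorem
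of~\cite{Po} comes out as a corollary (Remark~\ref{rem:approximation}).

The ingredients have precedents. The closest is van Erp's argument~\cite{vE}, in which we replace Darboux charts
by the embedding $F$. That $F$ pulls the contact form back to $\theta$ is a version of the tautological property of the
Liouville form. The map $\rho$ is a noncommutative analogue of the homomorphism
$(x,y,t)\mapsto t^{-1}(j(x)-j(y))$ that Connes~\cite[Sect.~II.5]{Co} attaches to an embedding $j$ of $M$ in a Euclidean
space. The second order invariant of curves in Lemma~\ref{lem:curve} is a form of the parabolic arrows
of~\cite{JvE}, and the compatibility of charts is also derived from a supply of smooth functions in~\cite{HH}. What
we have not found in the literature is the use of $F$ and $\rho$ to construct $\cG_{H}M$. On the other hand, unlike
\cite{CP}, \cite{HH}, \cite{Mo} and~\cite{vEY}, we do not treat filtrations of step greater than two.

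Section~\ref{sec:bundle} recalls the definitions and carries out the first step. Section~\ref{sec:groupoid}
carries out the second step and proves the theorem.

\section{The tangent Lie group bundle and the Heisenberg group}\label{sec:bundle}

In this section we recall the definitions of $GM$ and of the Heisenberg coordinates. We then map the domain of a
chart, together with all its tangent groups, into a single Heisenberg group.

\subsection{The tangent Lie group bundle}

\begin{definition}
1) A Heisenberg manifold is a pair $(M,H)$, where $M$ is a smooth manifold of dimension $d+1$ and $H\subset TM$
is a subbundle of rank $d$.\smallskip

2) A defining form is a local $1$-form with kernel $H$. We also regard it as a linear form on $TM/H$.\smallskip

3) A Heisenberg diffeomorphism $\phi:(M,H)\to(\tilde M,\tilde H)$ is a diffeomorphism with $\phi_{*}H=\tilde H$.
\end{definition}

If $\theta$ is a defining form and $X'$, $Y'$ are sections of $H$, then Cartan's formula gives
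$\theta([X',Y'])=-d\theta(X',Y')$. Hence the Lie bracket modulo $H$ is a bilinear bundle map
$\cL:H\times H\to TM/H$, called the Levi form.

\begin{definition}
The tangent Lie group bundle $GM$ is the bundle $(TM/H)\oplus H$, whose elements we write $X=X_{0}+X'$, with the
fiberwise product and dilations
\begin{equation}\label{eq:law}
  X.Y=\Big(X_{0}+Y_{0}+\tfrac12\cL(X',Y')\Big)+(X'+Y'),\qquad t.X=t^{2}X_{0}+tX'.
\end{equation}
\end{definition}

\subsection{Heisenberg coordinates}

A \emph{Heisenberg chart} $\kappa$ is a chart of $M$, with domain $U$, together with a frame $E_{0},\ldots,E_{d}$
of $TU$ such that $E_{1},\ldots,E_{d}$ span $H$. We use the chart to identify $U$ with an open subset of $\Rd$. Let
\begin{equation}
  \theta=\ip{a(x)}{dx},\qquad a:U\longrightarrow\Rd,
\end{equation}
be the defining form with $\theta(E_{0})=1$, and let $P_{x}v=v-\ip{a(x)}{v}E_{0}(x)$ be the projection of $\Rd$
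onto $H_{x}$ along $E_{0}(x)$. If $Da$ denotes the Jacobian matrix of $a$, then Cartan's formula reads
\begin{equation}\label{eq:levi}
  \theta(\cL(X',Y'))=\ip{Da(x)Y'}{X'}-\ip{Da(x)X'}{Y'},\qquad X',Y'\in H_{x}.
\end{equation}

\begin{definition}[\cite{BG}, \cite{Po}]
The Heisenberg coordinate map at $x\in U$ is the map $\varepsilon_{x}:\Rd\to G_{x}M$ that sends $y$ to the
element $X$ given by
\begin{equation}\label{eq:epsilon}
  X'=P_{x}(y-x),\qquad \theta(X_{0})=\ip{a(x)}{y-x}+\tfrac12\ip{Da(x)X'}{X'}.
\end{equation}
\end{definition}

This map is a diffeomorphism depending smoothly on $x$, with inverse
\begin{equation}\label{eq:epsilon-inverse}
  \varepsilon_{x}^{-1}(X)=x+X'+\Big(\theta(X_{0})-\tfrac12\ip{Da(x)X'}{X'}\Big)E_{0}(x).
\end{equation}

\begin{remark}\label{rem:same}
The frame identifies $G_{x}M$ with $\Rd$, and~\eqref{eq:epsilon} is then exactly the map $\varepsilon_{x}$
of~\cite{Po}. Indeed, the latter sends $y=x+\sum_{j=0}^{d}y_{j}E_{j}(x)$ to
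\[
  \Big(y_{0}-\tfrac14\sum_{j,k=1}^{d}(b_{jk}+b_{kj})y_{j}y_{k},\ y_{1},\ldots,y_{d}\Big),
  \qquad b_{jk}=\ip{a(x)}{DE_{j}(x)E_{k}(x)}.
\]
Differentiating $\ip{a}{E_{j}}=0$ gives $b_{jk}=-\ip{Da(x)E_{k}(x)}{E_{j}(x)}$, so the two quadratic terms agree.
\end{remark}

The following property of these coordinates is stated in terms that do not involve the chart.

\begin{lemma}\label{lem:curve}
Let $X\in G_{x}M$. For $t$ near $0$, regard $c(t)=\varepsilon_{x}^{-1}(t.X)$ as a curve in $M$. Then $c(0)=x$,
$\dot c(0)=X'$ and, for every defining form $\eta$ near $x$,
\begin{equation}\label{eq:curve}
  \frac{d}{dt}\Big|_{t=0}\eta(\dot c(t))=2\eta(X_{0}).
\end{equation}
\end{lemma}

\begin{proof}
Along any curve in $U$ we have
\begin{equation}\label{eq:derivative}
  \frac{d}{dt}\theta(\dot c)=\ip{Da(c)\dot c}{\dot c}+\ip{a(c)}{\ddot c}.
\end{equation}
For the curve at hand, \eqref{eq:epsilon-inverse} gives $c(0)=x$, $\dot c(0)=X'$ and
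$\ip{a(x)}{\ddot c(0)}=2\theta(X_{0})-\ip{Da(x)X'}{X'}$. This proves~\eqref{eq:curve} for $\eta=\theta$. Replacing
$\theta$ by $f\theta$ multiplies both sides by $f(x)$, because $\theta(\dot c(0))=0$.
\end{proof}

\subsection{Embedding into the Heisenberg group}

Let $\bH=\R\times\Rd\times\Rd$ be the Heisenberg group, with product
\begin{equation}\label{eq:heisenberg}
  (z_{1},v_{1},\xi_{1}).(z_{2},v_{2},\xi_{2})=
  \Big(z_{1}+z_{2}+\tfrac12\big(\ip{\xi_{2}}{v_{1}}-\ip{\xi_{1}}{v_{2}}\big),\ v_{1}+v_{2},\ \xi_{1}+\xi_{2}\Big).
\end{equation}
The inverse of $h\in\bH$ is $-h$, and the dilations $t.(z,v,\xi)=(t^{2}z,tv,t\xi)$, $t>0$, are automorphisms. To
the Heisenberg chart $\kappa$ we attach the maps $F:U\to\bH$ and $F_{H}'(x):G_{x}M\to\bH$ given by
\begin{equation}
  F(x)=\Big(\tfrac12\ip{a(x)}{x},\ x,\ a(x)\Big),\qquad F_{H}'(x)X=\big(\theta(X_{0}),\ X',\ Da(x)X'\big).
\end{equation}
The motivation for this choice is that $F$ pulls the left-invariant contact form
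$dz+\frac12(\ip{\xi}{dv}-\ip{v}{d\xi})$ back to $\theta$.

Comparing~\eqref{eq:law} and~\eqref{eq:levi} with~\eqref{eq:heisenberg} shows that \emph{$F_{H}'(x)$ is a group
homomorphism}. Moreover, \eqref{eq:heisenberg} gives
\begin{equation}\label{eq:trapezoid}
  F(x)^{-1}.F(y)=\Big(\tfrac12\ip{a(x)+a(y)}{y-x},\ y-x,\ a(y)-a(x)\Big).
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $x\in U$ and $X\in G_{x}M$. Let $c(t)=\tilde\varepsilon_{x}^{-1}(t.X)$ be the curve in $M$ defined by any
Heisenberg chart $\tilde\kappa$ around $x$. Then, as $t\to0$,
\begin{equation}
  F(x)^{-1}.F(c(t))=\big(t^{2}\theta(X_{0})+\bigO(t^{3}),\ tX'+\bigO(t^{2}),\ tDa(x)X'+\bigO(t^{2})\big).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:curve} to $\tilde\kappa$ and compute in the chart $\kappa$. Since $\dot c(0)=X'$, we have
\[
  c(t)-x=tX'+\tfrac{t^{2}}{2}\ddot c(0)+\bigO(t^{3}),\qquad a(c(t))=a(x)+tDa(x)X'+\bigO(t^{2}).
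\]
This settles the last two components of~\eqref{eq:trapezoid}. As $\ip{a(x)}{X'}=0$, the first one is
\[
  \tfrac{t^{2}}{2}\big(\ip{Da(x)X'}{X'}+\ip{a(x)}{\ddot c(0)}\big)+\bigO(t^{3}).
\]
By~\eqref{eq:derivative} and~\eqref{eq:curve} this is $t^{2}\theta(X_{0})+\bigO(t^{3})$.
\end{proof}

\section{The smooth structure of the tangent groupoid}\label{sec:groupoid}

In this section we recall the groupoid $\cG_{H}M$ and its charts, and we use the map $F$ to show that they define
a differentiable groupoid.

\subsection{The groupoid and its charts}

\begin{definition}[\cite{Po}]
A groupoid $\cG$ is $b$-differentiable if $\cG$ and its unit space $\cG^{(0)}$ are smooth manifolds with boundary
and\smallskip

(i) the unit map $\iota:\cG^{(0)}\to\cG$ is smooth;\smallskip

(ii) the range and source maps $r$ and $s$ are smooth submersions, and the set $\cG^{(2)}$ of composable pairs is
a submanifold with boundary of $\cG\times\cG$;\smallskip

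(iii) the product $\cG^{(2)}\to\cG$ is smooth.
\end{definition}

The tangent groupoid of $(M,H)$ is $\cG=\cG_{H}M=GM\sqcup(M\times M\times(0,\infty))$, with unit space
$\cG^{(0)}=M\times[0,\infty)$. It is the pair groupoid over each $t>0$ and the group bundle $GM$ over $t=0$:
\begin{gather}
  r(x,y,t)=(x,t),\qquad s(x,y,t)=(y,t),\qquad (x,y,t)\circ(y,w,t)=(x,w,t),\\
  r(x,X)=s(x,X)=(x,0),\qquad (x,X)\circ(x,Y)=(x,X.Y).
\end{gather}
For an open set $V\subset M$ we denote by $\cG_{V}$ the subgroupoid $GM|_{V}\sqcup(V\times V\times(0,\infty))$.

Let $\kappa$ be a Heisenberg chart with domain $U$, and set
\begin{equation}
  \Omega_{\kappa}=\{(x,X,t);\ x\in U,\ X\in G_{x}M,\ t\geq0,\ \varepsilon_{x}^{-1}(t.X)\in U\}.
\end{equation}
By means of the frame, this is an open subset of $\Rd\times\Rd\times[0,\infty)$. Ponge's chart is the bijection
$\gamma_{\kappa}:\Omega_{\kappa}\to\cG_{U}$ defined by
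\begin{equation}
  \gamma_{\kappa}(x,X,t)=
  \begin{cases}
    (x,\varepsilon_{x}^{-1}(t.X),t)&\text{if $t>0$},\\
    (x,X)&\text{if $t=0$}.
  \end{cases}
\end{equation}
Over $t>0$ it is a diffeomorphism onto $U\times U\times(0,\infty)$, with inverse
\begin{equation}\label{eq:gamma-inverse}
  \gamma_{\kappa}^{-1}(x,y,t)=(x,t^{-1}.\varepsilon_{x}(y),t).
\end{equation}
For all $t\geq0$ we have
\begin{equation}\label{eq:rs}
  r(\gamma_{\kappa}(x,X,t))=(x,t),\qquad s(\gamma_{\kappa}(x,X,t))=(\varepsilon_{x}^{-1}(t.X),t).
\end{equation}
In particular, $\gamma_{\kappa}^{-1}(\cG_{V})$ is open for every open set $V\subset M$.

\subsection{A homomorphism to the Heisenberg group}

Define $\rho_{\kappa}:\cG_{U}\to\bH$ by
\begin{equation}
  \rho_{\kappa}(x,y,t)=t^{-1}.\big(F(x)^{-1}.F(y)\big),\qquad \rho_{\kappa}(x,X)=F_{H}'(x)X.
\end{equation}

\begin{lemma}\label{lem:rho}
1) We have $\rho_{\kappa}(g_{1}\circ g_{2})=\rho_{\kappa}(g_{1}).\rho_{\kappa}(g_{2})$ for all composable
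$g_{1},g_{2}\in\cG_{U}$.\smallskip

2) For every Heisenberg chart $\tilde\kappa$, the map $\rho_{\kappa}\circ\gamma_{\tilde\kappa}$ is smooth on
$\gamma_{\tilde\kappa}^{-1}(\cG_{U})$.\smallskip

3) There is a smooth map $\pi_{\kappa}:U\times[0,\infty)\times\bH\to GM\times[0,\infty)$ such that
\begin{equation}\label{eq:retraction}
  \gamma_{\kappa}^{-1}(g)=\pi_{\kappa}(r(g),\rho_{\kappa}(g))\qquad\text{for all $g\in\cG_{U}$}.
\end{equation}
\end{lemma}

\begin{proof}
1) For $t>0$ this holds because dilations are automorphisms, and for $t=0$ because $F_{H}'(x)$ is a homomorphism.

2) The map $f(x,X,t)=F(x)^{-1}.F(\tilde\varepsilon_{x}^{-1}(t.X))$ is smooth on
$\gamma_{\tilde\kappa}^{-1}(\cG_{U})$, and $\rho_{\kappa}\circ\gamma_{\tilde\kappa}=t^{-1}.f$ for $t>0$. By
Lemma~\ref{lem:taylor} the three components of $f$ are $\bigO(t^{2})$, $\bigO(t)$ and $\bigO(t)$ for each $(x,X)$.
Taylor's formula with integral remainder shows that they are $t^{2}$, $t$ and $t$ times smooth functions of
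$(x,X,t)$. Thus $t^{-1}.f$ extends smoothly to $t=0$. By Lemma~\ref{lem:taylor} again, its value there is
$F_{H}'(x)X=\rho_{\kappa}(\gamma_{\tilde\kappa}(x,X,0))$.

3) Set $\pi_{\kappa}(x,t,z,v,\xi)=(x,X,t)$, where
\[
  X'=P_{x}v,\qquad \theta(X_{0})=z-\tfrac12\ip{\xi}{v}+\tfrac12\ip{Da(x)X'}{X'}.
\]
Let $(z,v,\xi)=\rho_{\kappa}(g)$. If $g=(x,y,t)$, then~\eqref{eq:trapezoid} gives $v=t^{-1}(y-x)$ and
$z-\frac12\ip{\xi}{v}=t^{-2}\ip{a(x)}{y-x}$. Hence $X=t^{-1}.\varepsilon_{x}(y)$ by~\eqref{eq:epsilon}, as required
by~\eqref{eq:gamma-inverse}. If $g=(x,Y)$, then $(z,v,\xi)=(\theta(Y_{0}),Y',Da(x)Y')$, and so $X=Y$.
\end{proof}

\subsection{Differentiability and functoriality}

The rest of the proof is a formal consequence of Lemma~\ref{lem:rho}.

\begin{proposition}\label{prop:atlas}
1) The charts $\gamma_{\kappa}$ and the smooth structure of $M\times M\times(0,\infty)$ make $\cG$ a smooth
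manifold with boundary $GM$.\smallskip

2) A map $\psi$ with values in $\cG_{U}$ is smooth if and only if $r\circ\psi$ and $\rho_{\kappa}\circ\psi$ are
smooth.
\end{proposition}

\begin{proof}
We already know that each $\gamma_{\kappa}$ is compatible with $M\times M\times(0,\infty)$.
By~\eqref{eq:retraction} the transition maps are
\[
  \gamma_{\kappa}^{-1}\circ\gamma_{\tilde\kappa}
  =\pi_{\kappa}\circ(r\circ\gamma_{\tilde\kappa},\ \rho_{\kappa}\circ\gamma_{\tilde\kappa}).
\]
They are defined on open sets, and they are smooth by~\eqref{eq:rs} and part 2) of Lemma~\ref{lem:rho}. So we have
an atlas, for which $r$, $s$ and $\rho_{\kappa}$ are smooth. Countably many charts cover $\cG$. Two distinct arrows
either are separated by the continuous map $(r,s)$, or lie in the same group $G_{x}M$ and hence in a common chart.
Thus $\cG$ is second countable and Hausdorff. Part 2) now follows from~\eqref{eq:retraction}.
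\end{proof}

In the resulting topology $M\times M\times(0,\infty)$ and the sets $\cG_{U}$ are open.
By~\eqref{eq:gamma-inverse}, a sequence $(x_{n},y_{n},t_{n})$ converges to $(x,X)\in GM$ if and only if
\begin{equation}
  x_{n}\to x,\qquad y_{n}\to x,\qquad t_{n}\to0,\qquad t_{n}^{-1}.\varepsilon_{x_{n}}(y_{n})\to X
\end{equation}
in one, or equivalently in every, Heisenberg chart around $x$. In view of Remark~\ref{rem:same}, the topology and
the smooth structure are therefore those of~\cite{Po}.

\begin{proposition}\label{prop:operations}
The unit map, the inversion and the product of $\cG$ are smooth. The maps $r$ and $s$ are submersions, and
$\cG^{(2)}$ is a submanifold with boundary of $\cG\times\cG$.
\end{proposition}

\begin{proof}
Everything is clear over $t>0$, so we may work in $\cG_{U}$. By~\eqref{eq:rs}, in the coordinates
$(x,X,t;y,Y,u)$ of $\cG_{U}\times\cG_{U}$ the set $\cG^{(2)}$ is the graph $(y,u)=(\varepsilon_{x}^{-1}(t.X),t)$.
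Hence it is a submanifold with boundary, with coordinates $(x,X,Y,t)$. Since $\rho=\rho_{\kappa}$ is a
homomorphism, we have
\begin{alignat*}{2}
  r(\iota(x,t))&=(x,t),&\qquad \rho(\iota(x,t))&=0,\\
  r(g^{-1})&=s(g),&\qquad \rho(g^{-1})&=\rho(g)^{-1},\\
  r(g_{1}\circ g_{2})&=r(g_{1}),&\qquad \rho(g_{1}\circ g_{2})&=\rho(g_{1}).\rho(g_{2}).
\end{alignat*}
All the right-hand sides are smooth, so the three operations are smooth by Proposition~\ref{prop:atlas}. Finally,
$r$ is a coordinate projection by~\eqref{eq:rs}, and $s$ is the composite of $r$ with the inversion, which is a
diffeomorphism. Thus both are submersions.
\end{proof}

Together, the two propositions give Ponge's theorem.

\begin{theorem}\label{thm:main}
For every Heisenberg manifold $(M,H)$, the charts $\gamma_{\kappa}$ make $\cG_{H}M$ a $b$-differentiable groupoid.
\end{theorem}

It remains to consider a Heisenberg diffeomorphism $\phi:(M,H)\to(\tilde M,\tilde H)$. Its differential induces
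isomorphisms $H\to\tilde H$ and $TM/H\to T\tilde M/\tilde H$, whose direct sum we denote by
$\phi_{H}':GM\to G\tilde M$. Define $\Phi_{H}:\cG_{H}M\to\cG_{\tilde H}\tilde M$ by
\begin{equation}
  \Phi_{H}(x,y,t)=(\phi(x),\phi(y),t),\qquad \Phi_{H}(x,X)=(\phi(x),\phi_{H}'(x)X).
\end{equation}

\begin{proposition}\label{prop:functoriality}
The map $\Phi_{H}$ is an isomorphism of $b$-differentiable groupoids.
\end{proposition}

\begin{proof}
As $\phi$ preserves Lie brackets, $\phi_{H}'$ intertwines the Levi forms, so $\Phi_{H}$ is an isomorphism of
groupoids. It is clearly a diffeomorphism over $t>0$. If $\kappa$ is a Heisenberg chart of $\tilde M$, then
$\kappa\circ\phi$, with the pulled back frame, is a Heisenberg chart of $M$. The two frames have the same
expression in coordinates, so $\Phi_{H}$ is the identity in the charts $\gamma_{\kappa\circ\phi}$ and
$\gamma_{\kappa}$.
\end{proof}

\begin{remark}\label{rem:approximation}
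Since $\Phi_{H}$ is smooth in arbitrary charts $\gamma_{\kappa}$ and $\gamma_{\tilde\kappa}$, we obtain
\[
  t^{-1}.\big(\tilde\varepsilon_{\phi(x)}\circ\phi\circ\varepsilon_{x}^{-1}\big)(t.X)=\phi_{H}'(x)X+\bigO(t),
\]
locally uniformly in $(x,X)$. This is the approximation theorem on which the proof in~\cite{Po} is based.
\end{remark}

\begin{remark}
The proof applies unchanged to a subbundle $H$ of any corank $k$. One takes $\theta$ with values in $\R^{k}$, so
that $a(x)$ is a linear map $\Rd\to\R^{k}$ and $E_{0}(x)$ is a right inverse of it. The group $\bH$ becomes
$\R^{k}\times\Rd\times\operatorname{Hom}(\Rd,\R^{k})$ with the law~\eqref{eq:heisenberg}, where $\ip{\xi}{v}$ now
stands for $\xi(v)$.
\end{remark}

\begin{thebibliography}{vEY}

\bibitem[BG]{BG} R.~Beals and P.~Greiner, \emph{Calculus on Heisenberg manifolds}, Ann. of Math. Studies 119,
Princeton Univ. Press, 1988.

\bibitem[CP]{CP} W.~Choi and R.~Ponge, \emph{Tangent maps and tangent groupoid for Carnot manifolds},
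Differential Geom. Appl. \textbf{62} (2019); arXiv:1510.05851.

\bibitem[Co]{Co} A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem[HH]{HH} A.~R.~Haj Saeedi Sadegh and N.~Higson, \emph{Euler-like vector fields, deformation spaces and
manifolds with filtered structure}, Doc. Math. \textbf{23} (2018); arXiv:1611.05312.

\bibitem[Hu]{Hu} D.~Hudson, \emph{On multiplicative weightings for Lie groupoids and Lie algebroids},
arXiv:2508.10276.

\bibitem[JvE]{JvE} P.~Julg and E.~van Erp, \emph{The geometry of the osculating nilpotent group structures of the
Heisenberg calculus}, J. Lie Theory \textbf{28} (2018), 107--138.

\bibitem[Lo]{Lo} Y.~Loizides, \emph{Weightings and Lie groupoids}, arXiv:2609.03731.

\bibitem[Mo]{Mo} O.~Mohsen, \emph{On the deformation groupoid of the inhomogeneous pseudo-differential calculus},
Bull. Lond. Math. Soc. \textbf{53} (2021); arXiv:1806.08585.

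\bibitem[Po]{Po} R.~Ponge, \emph{The tangent groupoid of a Heisenberg manifold}, Pacific J. Math. \textbf{227}
(2006), 151--175; arXiv:math/0404174.

\bibitem[vE]{vE} E.~van Erp, \emph{The Atiyah-Singer index formula for subelliptic operators on contact manifolds.
Part I}, Ann. of Math. \textbf{171} (2010); arXiv:0804.2490.

\bibitem[vEY]{vEY} E.~van Erp and R.~Yuncken, \emph{On the tangent groupoid of a filtered manifold}, Bull. Lond.
Math. Soc. \textbf{49} (2017); arXiv:1611.01081.

\end{thebibliography}

\end{document}
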